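\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Exact Exponents in Meta-Theorems for Vertex Integrity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lampis and Mitsou showed that on graphs of vertex integrity $k$, sentences with $q$ quantifiers can be checked with parameter dependence $2^{O(k^2q+q\log q)}$ for First-Order (FO) logic and $2^{2^{O(k^2+kq)}}$ for Monadic Second-Order logic (MSO$_1$). They asked whether quantification over edge sets (MSO$_2$) makes the problem significantly harder. We answer this question and determine the exponents for all three logics, including their leading constants. Writing $\kappa=\binom k2$, we obtain the dependences
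\[
2^{(1+o(1))\,q\max\{\kappa,\log q\}},\qquad
2^{2^{(1+o(1))(\kappa+kq)}},\qquad
2^{2^{(1+o(1))\kappa q}}
\]
for FO, MSO$_1$ and MSO$_2$ respectively. Here $q$ only needs to bound the quantifier rank, and $o(1)$ tends to $0$ as $q$ grows, uniformly in $k$.

We then give conditional lower bounds showing that the factor $1+o(1)$ cannot be replaced by $1-\eps$, however $k$ and $q$ are related. We do not use the recently refuted Exponential Time Hypothesis. For FO we assume that satisfiability of branching programs needs essentially exhaustive search. For MSO we assume that 3-SAT has no $2^{N^{1-\eps}}$ algorithm, except for MSO$_2$ with rank $O(\log^*k)$, where we assume the same for succinctly described formulas. An assumption of this kind is needed there: we prove unconditionally that all fixed MSO$_2$ sentences can be checked with dependence $2^{2^{(\gamma+o(1))\kappa}}$ if and only if the whole polynomial hierarchy can be decided in time $2^{N^{\gamma+o(1)}}$.
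\end{abstract}

\section{Introduction}

Algorithmic meta-theorems establish the tractability of many problems at once, typically of all those that can be written in some logic. The standard example is Courcelle's theorem \cite{Cou90}, by which every property definable in Monadic Second-Order (MSO) logic can be tested in linear time on graphs of bounded treewidth. Its dependence on the formula is non-elementary, and this is unavoidable already for First-Order (FO) logic on trees \cite{FG04}. It is therefore natural to turn to more restrictive parameters and ask what the dependence is exactly. For vertex cover it is single-exponential for FO and double-exponential for MSO \cite{Lam12}. For tree-depth it is a tower whose height grows with the parameter \cite{GH15}.

Vertex integrity lies between these two parameters. We have $\iota(G)\le k$ if, for some $s$, deleting $s$ vertices from $G$ leaves components with at most $k-s$ vertices each. Lampis and Mitsou \cite{LM24} proved that on such graphs a sentence with $q$ quantifiers can be checked in time $2^{O(k^2q+q\log q)}+n^{O(1)}$ for FO and $2^{2^{O(k^2+kq)}}+n^{O(1)}$ for MSO$_1$, the variant of MSO without edge sets. Under the Exponential Time Hypothesis (ETH) they excluded the dependences $2^{o(k^2q)}$ and $2^{2^{o(k^2)}}$.

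This leaves three questions. First, the hidden constants sit in exponents, and the gap between them is large: for a fixed MSO$_1$ sentence, the proofs in \cite{LM24} place the top exponent between about $k^2/144$ and $k^2$. Second, the lower bounds do not account for the terms $q\log q$ and $kq$. Third, it is asked in \cite{LM24} whether MSO$_2$, which also quantifies over edge sets, is significantly harder than MSO$_1$. In addition, the ETH was refuted in October 2026 \cite{Ope26}. The reductions of \cite{LM24} remain correct, but claims of optimality now have to rest on other assumptions.

\subparagraph*{Our results}
Throughout the paper we write
\[
\kappa=\binom k2,\qquad E_0=q\max\{\kappa,\log q\},\qquad E_1=\kappa+kq,\qquad E_2=\kappa q .
\]
For graphs of vertex integrity at most $k$ and sentences of quantifier rank at most $q$, we prove that the parameter dependence is at most (Theorem~\ref{thm:alg}):
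\begin{enumerate}
\item $2^{(1+o(1))E_0}$ for FO;
\item $2^{2^{(1+o(1))E_1}}$ for MSO$_1$;
\item $2^{2^{(1+o(1))E_2}}$ for MSO$_2$, where $k\ge3$.
\end{enumerate}
The algorithms refine the kernelization of \cite{LM24}. They handle rank in place of the number of quantifiers, they handle edge sets, and for a fixed FO or MSO$_1$ sentence their kernels have roughly the square root of the previous size.

Most of our work goes into showing that all three exponents are exact (Theorems~\ref{thm:fo} and~\ref{thm:mso}). For every $\eps>0$ and all sufficiently large $q$, the factor $1+o(1)$ cannot be replaced by $1-\eps$, even by an algorithm designed for one particular relation between $k$ and $q$. Our main assumption is the Satisfiability Hypothesis (SH), which excludes $2^{N^{1-\eps}}$ algorithms for 3-SAT. Under SH, for each fixed $k\ge3$ the optimal dependence is $2^{2^{(k\pm o(1))q}}$ for MSO$_1$ and $2^{2^{(\kappa\pm o(1))q}}$ for MSO$_2$. This answers the question of \cite{LM24}: edge sets do make the problem harder, and the bound $2^{2^{O(k^2+kq)}}$ does not extend to them. For FO we use a hypothesis on branching programs.

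SH does not cover every case. For MSO$_2$ it gives the exact exponent when the rank is at least a constant times $\log^*k$, or the number of quantifiers is at least a constant times $k^2$. Below these thresholds we use a succinct version of SH. We show that reductions from 3-SAT cannot lower either threshold by more than a constant factor, unless 3-SAT has subexponential circuits (Proposition~\ref{prop:barrier}). Finally, for fixed sentences we give unconditional equivalences (Theorem~\ref{thm:equiv}). For FO and MSO$_1$, the best possible exponent is determined by the complexity of model checking on arbitrary graphs. For MSO$_2$, it is determined by the deterministic complexity of the polynomial hierarchy.

\subparagraph*{Related work}
Deleting repeated parts of a graph is the method of \cite{Lam12,GH15,LM24}, and Lemma~\ref{lem:remove} below follows the proof in \cite{LM24}. From that paper we also take the ideas of storing $\Theta(k^2)$ bits in one component and of marking vertices by pendant leaves. Gima and Otachi \cite{GO22} proved that MSO$_1$ and MSO$_2$ remain fixed-parameter tractable for vertex integrity when cardinality constraints are added. The routine way to treat MSO$_2$, namely subdividing every edge and applying \cite{LM24}, gives dependence $2^{2^{O(k^4+k^2q)}}$.

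Lokshtanov et al.\ \cite{LPS26} recently gave nearly matching bounds for Courcelle's theorem in terms of treewidth and the sizes of the quantifier blocks. Products of numbers of set and vertex quantifiers appear in their exponents, much as in one of our reductions, but they do not determine leading constants. SH is due to Stearns and Hunt \cite{SH90}; see \cite{MIT26} for its role after the refutation of the ETH, and \cite{LL26} for the present state of FO model checking on arbitrary structures. Our reductions use several classical devices: the grouping of variables of P\u{a}tra\c{s}cu and Williams \cite{PW10}, the reachability formulas of Savitch \cite{Sav70} and Nepomnja\v{s}\v{c}i\u{\i} \cite{Nep70}, and Ackermann's coding of numbers by sets, which we use as Frick and Grohe \cite{FG04} use their coding of numbers.

\section{Definitions and Preliminaries}

Graphs are simple and non-empty, and $n$ is the number of vertices. Logarithms are binary, $\log^*$ is the iterated logarithm, and $[r]=\{1,\dots,r\}$.

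\begin{defi}
A set $S\subseteq V(G)$ is a \emph{$k$-separator} if $|S|\le k$ and every component $C$ of $G-S$ satisfies $|S|+|C|\le k$. The \emph{vertex integrity} $\iota(G)$ is the least $k$ for which a $k$-separator exists.
\end{defi}

If a $k$-separator exists, one can be found in time $O(k^{k+1}n)$ \cite{DDH16}.

FO logic has variables for vertices and the atoms $x=y$ and $x\sim y$ (adjacency). MSO$_1$ adds variables for vertex sets and the atoms $x\in X$. MSO$_2$ further adds variables for edges and edge sets, with atoms for equality of edges, membership and incidence. Vertex and edge variables are called \emph{individual}. Formulas are built with $\neg$, $\lor$ and $\exists$, and the other connectives are abbreviations. The \emph{rank} of $\phi$ is the nesting depth of its quantifiers, and $|\phi|$ is its length. Whenever we discuss MSO$_2$ we assume $k\ge3$, so that $\kappa\ge k$.

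\begin{defi}
A \emph{$(k,q)$-instance} consists of the numbers $k$ and $q$, a graph $G$ with $\iota(G)\le k$, and a sentence $\phi$ of rank at most $q$. The question is whether $G\models\phi$. The instance is \emph{strict} if $\phi$ has at most $q$ quantifiers in total.
\end{defi}

The results of \cite{LM24} concern strict instances. Our algorithms solve all instances, and we prove lower bounds for strict instances whenever we can.

We use three hypotheses. The \emph{size} of a 3-CNF formula is its number of variables plus its number of clauses. A \emph{succinct} 3-CNF formula of \emph{dimension} $d$ is a circuit of NAND gates with $d$ inputs and $3(d+1)$ outputs. It describes a formula with variables indexed by $\{0,1\}^d$, which has one clause for each input of the circuit; the outputs give the indices and signs of the three literals. A \emph{branching program} is a directed graph with a source and a sink, whose arcs are labeled by literals or by the constant $1$. It accepts an assignment if some path from the source to the sink has only true labels.

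\begin{description}
\item[SH.] For no $\eps>0$ can satisfiability of 3-CNF formulas of size $N$ be decided in time $O(2^{N^{1-\eps}})$.
\item[Succinct SH.] For every $\eps>0$ there is an integer $b$ such that satisfiability of succinct formulas of dimension $d$ with at most $d^b$ gates cannot be decided in time $O(2^{2^{(1-\eps)d}})$.
\item[BP-SETH.] For every $\eps>0$ there is an integer $b$ such that satisfiability of branching programs with $N$ variables and at most $N^b$ nodes and arcs cannot be decided in time $O(2^{(1-\eps)N})$.
\end{description}

Measuring the time in SH by the number of variables gives an equivalent statement \cite{MIT26}. Succinct SH is the same hypothesis scaled up by one exponential, and it implies SH. BP-SETH is the polynomial-size version of a hypothesis of Abboud et al.\ \cite{AHVW16}, and it follows from the corresponding statement for Boolean formulas. To our knowledge, none of the three is affected by the recent algorithms for CNF formulas of bounded width.

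With two parameters, a lower bound could be witnessed by a single special relation between them. We prove a stronger kind of statement.

\begin{defi}
A \emph{path} is an infinite sequence of pairs $(k,q)$ of positive integers in which each step increases one coordinate by $1$, and whose $t$-th term is computable in time $t^{O(1)}$. Fix a constant $a\ge1$. A bound $B(k,q)$ is \emph{unattainable} on a set $R$ of pairs if, for every path inside $R$, no algorithm decides all $(k,q)$-instances with $(k,q)$ on that path in time $O(B(k,q)\,(n+|\phi|)^a)$.
\end{defi}

For example, a path may keep $k$ fixed, keep $q$ fixed, or follow $q\approx\sqrt k$. Along a path, each coordinate is either eventually constant or tends to infinity. Hence each $E_i$ tends to infinity, and the ratio of its consecutive values tends to $1$. Given $x$, we can thus find in time $x^{O(1)}$ a point of the path with
\begin{equation}\label{eq:path}
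x\le E_i\le(1+o(1))\,x .
\end{equation}

\section{FPT Algorithms for FO, MSO$_1$ and MSO$_2$ Model-Checking}

This section is devoted to the following theorem.

\begin{thm}\label{thm:alg}
A $(k,q)$-instance can be decided in time $f\cdot|\phi|+n^{O(1)}$, where
\[
f=\begin{cases}
\big(k\,(2^{\kappa+1}+q)\big)^{q+O(1)} & \text{for FO},\\[2pt]
2^{2^{\kappa-k\log k+kq+O(k+\log q)}} & \text{for MSO$_1$},\\[2pt]
2^{2^{\kappa q+O(k^2+\log q)}} & \text{for MSO$_2$}.
\end{cases}
\]
These bounds are at most $2^{(1+o(1))E_0}$, $2^{2^{(1+o(1))E_1}}$ and $2^{2^{(1+o(1))E_2}}$ respectively, where $o(1)$ tends to $0$ as $q\to\infty$, uniformly in $k$.
\end{thm}

The proof has two ingredients. Lemma~\ref{lem:types} counts the types of components, and Lemma~\ref{lem:remove} bounds the number of components of one type that a formula can tell apart. The three logics differ only in the second bound: a vertex set can meet a component in $2^k$ ways, and an edge set in $2^\kappa$ ways.

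Fix a $k$-separator $S$. By a component we mean a component of $G-S$. The \emph{elements} of a component $C$ are its vertices and the edges incident with them. These are at most $k$ vertices and at most $\kappa$ edges, and distinct components have no element in common. Components $C$ and $C'$ have the same \emph{type} if some isomorphism from $G[S\cup C]$ to $G[S\cup C']$ fixes $S$ pointwise.

\begin{lem}\label{lem:types}
The number $t$ of types satisfies $t\le2^{\kappa+1}$ and $t\le 2^{\kappa-k\log k+O(k)}$.
\end{lem}

\begin{proof}
Let $s=|S|$. A component with $c$ numbered vertices is described by at most $\binom{s+c}2$ bits. Summing over $1\le c\le k-s$ gives the first bound.

For the second, consider a type with $c$ vertices together with one of the $2^{\binom s2}$ graphs on $S$. This pair determines a graph on $s+c$ vertices, $s$ of which are numbered, and different pairs give non-isomorphic results. There are $O(2^\kappa/k!)$ unlabeled graphs on $k$ vertices \cite[Chapter~9]{HP73}, and no more on fewer vertices. Each has at most $k^s$ choices of the numbered vertices. Hence
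\[
t\le k\cdot k^s\,2^{-\binom s2}\cdot O(2^\kappa/k!).
\]
It remains to note that $k^s2^{-\binom s2}=2^{O(\log^2k)}$ and $k!\ge(k/e)^k$.
\end{proof}

Let $\alpha$ be an assignment of values to some variables. A component is \emph{unlabeled} if no individual variable has one of its elements as its value. Two unlabeled components are \emph{$\alpha$-equivalent} if they have the same type, witnessed by an isomorphism that also preserves the membership of their elements in all assigned sets. Exchanging two $\alpha$-equivalent components is an automorphism of $G$ that preserves $\alpha$.

We define a threshold $\theta(\phi)$ by recursion. For atoms it is $0$, and
\begin{gather*}
\theta(\neg\psi)=\theta(\psi),\qquad \theta(\psi\lor\psi')=\max\{\theta(\psi),\theta(\psi')\},\\
\theta(\exists x\,\psi)=\theta(\psi)+1,\qquad
\theta(\exists X\psi)=2^k\theta(\psi),\qquad
\theta(\exists Y\psi)=2^\kappa\theta(\psi),
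\end{gather*}
where $x$ is individual, $X$ is a vertex set and $Y$ is an edge set. For rank $q$, the threshold is at most $q$ for FO, $2^{kq}$ for MSO$_1$, and $2^{\kappa q}$ for MSO$_2$.

\begin{lem}\label{lem:remove}
Let $\alpha$ assign the free variables of $\phi$. Let $C$ be an unlabeled component that is $\alpha$-equivalent to at least $\theta(\phi)$ other components. Then $G,\alpha\models\phi$ if and only if $G-C,\alpha'\models\phi$, where $\alpha'$ is obtained by deleting the elements of $C$ from all assigned sets.
\end{lem}

\begin{proof}
We use induction on $\phi$. Atoms are unaffected because $C$ is unlabeled, and the Boolean cases are immediate. Let $C_1,\dots,C_{\theta(\phi)}$ be other components equivalent to $C$, each identified with $C$ by a fixed isomorphism witnessing this.

Let $\phi=\exists x\,\psi$. If a witness in $G$ is an element of $C$, exchanging $C$ and $C_1$ gives one that is not. So in both graphs we need only consider values of $x$ that are not elements of $C$. Such a value is an element of at most one $C_j$. After it is assigned, $C$ is still equivalent to at least $\theta(\psi)$ other components, and the inductive hypothesis applies.

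Let $\phi=\exists X\psi$, with $M=2^k$ if $X$ is a vertex set and $M=2^\kappa$ if it is an edge set. A value of $X$ leaves one of at most $M$ traces on each of $C,C_1,\dots,C_{M\theta(\psi)}$. Given a witness in $G$, some $\theta(\psi)+1$ of these components receive the same trace. After an exchange we may assume that $C$ is one of them. By induction, the restriction of the witness is a witness in $G-C$. Conversely, given a witness in $G-C$, some $\theta(\psi)$ of the $C_j$ receive the same trace. Extend the witness by giving $C$ this trace (any trace if $\theta(\psi)=0$). By induction, we obtain a witness in $G$.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $\theta\ge\max\{1,\theta(\phi)\}$. In time $2^{O(k\log k)}n$ we can compute an induced subgraph of $G$, called the \emph{kernel}, that has at most $k^2(1+t\theta)$ vertices and edges and satisfies the sentence $\phi$ if and only if $G$ does.
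\end{lem}

\begin{proof}
Find $S$, and compute a canonical description of each component by trying all orderings of its vertices. Keep $S$ and up to $\theta$ components of each type. By Lemma~\ref{lem:remove}, the other components can be deleted one at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Computing the kernel takes time at most $2^{O(k\log k)}+n^2$, which is within the stated bounds. If the kernel has $m$ vertices and edges, exhaustive evaluation takes time $2^{qm}m^{O(1)}|\phi|$. Since $\log(qm)\le\log t+\log\theta+O(1+\log(kq))$, Lemma~\ref{lem:types} gives both MSO bounds.

For FO, we evaluate $\phi$ recursively on the kernel. At a quantifier, at most $q-1$ components are labeled, and unlabeled components of the same type are equivalent. It therefore suffices to try the vertices of $S$, of the labeled components, and of one unlabeled component of each type. This is at most $k(q+t)$ choices, which gives the stated bound.

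For the last assertion, let $M=\max\{\kappa,\log q\}$. The FO bound is $2^{(q+O(1))(M+O(\log M))}$, and $M\to\infty$ as $q\to\infty$. The error terms in the MSO bounds are $o(kq)$ and $o(\kappa q)$ respectively.
\end{proof}

\section{Lower Bounds}

To obtain exact constants, a reduction must use almost all of the $\kappa$ bits that a component can hold. We first show how to store an arbitrary structure of size $2^{(1-o(1))\kappa}$ in a graph of vertex integrity $k$. We then show that set quantifiers on this graph can simulate quantification over a universe of size $2^{(1-o(1))E_i}$. The lower bounds follow from these two facts, together with direct arguments for the case where $q$ is much larger than $k$.

\subparagraph*{Construction}
Fix a signature $\sigma$ of unary and binary relation symbols. The \emph{objects} of a $\sigma$-structure $\A$ are its elements and the triples $(R,e_1,e_2)$ with $(e_1,e_2)\in R$. Let $\|\A\|$ be the number of objects. We use $r$ colors, where $r$ depends only on $\sigma$, and a vertex may have several of them. For large $k$, put
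\[
c=k-\lceil\log k\rceil-r-3,\qquad \mu=\binom c2=\kappa-k\log k-O(k).
\]
Given $\A$ with $\|\A\|\le2^\mu$, assign to each object a different graph on the vertex set $[c]$, called its \emph{address}. We build a graph $G$ as follows.

\begin{enumerate}
\item Create $\lceil\log k\rceil$ vertices with color \emph{index}.

\item A \emph{block with content $H$}, where $H$ is a graph on $[c]$, consists of $c$ vertices with color \emph{body} that induce a copy of $H$, and a vertex with color \emph{head} adjacent to all of them. The body vertex in \emph{position} $u\in[c]$ is adjacent to the $j$-th index vertex if and only if the $j$-th bit of $u$ is $1$.

\item For each object, add a block whose content is its address. The head of an element gets the color \emph{element} and a color for each unary relation that contains it. The head of a triple $(R,e_1,e_2)$ gets the color $R$.

\item For each triple $(R,e_1,e_2)$, each $h\in\{1,2\}$, and each edge $uv$ of the address of $e_h$, add a block whose content is the address of the triple. Its head gets the color $\mathrm{ptr}_h$, and its body vertices in positions $u$ and $v$ get the color \emph{mark}. One further color, \emph{cell}, is reserved for later use.

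\item Remove the colors by adding vertices $w_1,\dots,w_{r+2}$. For $j\le r$, join $w_j$ to all vertices of color $j$. Join $w_{r+1}$ and $w_{r+2}$ to all vertices created in the previous steps. Finally, attach $j+1$ leaves to each $w_j$.
\end{enumerate}

The point of step 4 is that no component has to hold two addresses, which would lose a constant factor in the exponent. The address of $e_h$ is instead spread over many blocks, one for each of its edges.

\begin{lem}\label{lem:encode}
The graph $G$ has $\iota(G)\le k$ and can be built in time $2^{O(\kappa)}$. Every FO or MSO sentence $\psi$ over $\sigma$ can be translated in polynomial time into an FO or MSO$_1$ sentence $\psi^*$ respectively, not depending on $k$ or $\A$, such that $\A\models\psi$ if and only if $G\models\psi^*$. The rank increases by $O(1)$. The number of quantifiers increases by $O(1)$, plus $O(1)$ for each occurrence of a binary symbol of $\sigma$.
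\end{lem}

\begin{proof}
Deleting the index vertices and the $w_j$ leaves blocks and isolated vertices. Hence $\iota(G)\le\lceil\log k\rceil+(r+2)+(c+1)=k$. There are at most $(1+2\mu)\|\A\|$ blocks.

The vertices of degree one are exactly the added leaves, so $w_j$ is the only vertex with exactly $j+1$ neighbors of degree one. The sentence $\psi^*$ begins by naming all the $w_j$, using $O(1)$ quantifiers. After that, ``$x$ has color $j$'' is the quantifier-free formula $x\sim w_j\land x\sim w_{r+1}$.

For a head $x$ and any body vertex $y$, let $y^x$ be the body vertex of the block of $x$ that has the same position as $y$. It is the unique body neighbor of $x$ with the same index neighbors as $y$, so it is defined by a fixed FO formula. With $y$ and $z$ ranging over body vertices, put
\begin{align*}
\mathrm{same}(x,x')&:=\forall y\,\forall z\ \big(y^x\sim z^x\leftrightarrow y^{x'}\sim z^{x'}\big),\\
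\mathrm{pt}_h(x,x')&:=\forall y\,\forall z\ \Big(y^{x'}\sim z^{x'}\leftrightarrow \exists w\,\big(\mathrm{ptr}_h(w)\land\mathrm{same}(w,x)\\
&\hspace{11em}\land\, y^w\ne z^w\land\mathrm{mark}(y^w)\land\mathrm{mark}(z^w)\big)\Big).
\end{align*}
The first formula says that two blocks have the same content. Suppose that $x$ is the head of a triple $(R,e_1,e_2)$ and $x'$ is the head of an element $e$. Since addresses are distinct, the right-hand side of the equivalence in $\mathrm{pt}_h$ holds exactly when the positions of $y$ and $z$ form an edge of the address of $e_h$. Thus $\mathrm{pt}_h(x,x')$ holds if and only if $e=e_h$.

We identify each element of $\A$ with its head. To obtain $\psi^*$, restrict the individual quantifiers of $\psi$ to the color \emph{element}, replace unary relations by their colors, and replace each atom $R(x_1,x_2)$ by the statement that some $x$ of color $R$ satisfies $\mathrm{pt}_1(x,x_1)\land\mathrm{pt}_2(x,x_2)$. Set quantifiers need no change, because only the membership of elements is ever tested.
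\end{proof}

Now let $P$ be a unary symbol of $\sigma$. A \emph{family sentence} is an MSO sentence over $\sigma$ that may also quantify over families $\T$ of subsets of $P$, with atoms $\T(Z)$ meaning $Z\cap P\in\T$.

\begin{lem}\label{lem:family}
Let $i\in\{1,2\}$, $p\ge1$ and $\|\A\|\le2^\mu$. Suppose that $|P|\le\mu+cp$ if $i=1$, and $|P|\le\mu p$ if $i=2$. In time $2^{O(\kappa+|P|)}$ we can build a graph $G$ with $\iota(G)\le k$ with the following property. Every family sentence $\psi$ can be translated, in time polynomial in $|\psi|$ and $p$, into an MSO$_i$ sentence $\phi$ that depends only on $\psi$, $i$ and $p$, such that $\A\models\psi$ if and only if $G\models\phi$. The rank of $\phi$ exceeds that of $\psi$ by at most $p+\log p+O(1)$, and $\phi$ has at most $p+\log p+O(|\psi|)$ quantifiers.
\end{lem}

\begin{proof}
We give each $e\in P$ a different \emph{slot} $(h,U)$.
\begin{itemize}
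\item For $i=1$, the slots are $(0,\{u,v\})$ for distinct $u,v\in[c]$, and $(h,\{u\})$ for $h\in[p]$ and $u\in[c]$.
\item For $i=2$, the slots are $(h,\{u,v\})$ for $h\in[p]$ and distinct $u,v\in[c]$.
\end{itemize}
By assumption there are enough slots. Before step 5 of the construction, we mark the positions $U$ in the block of $e$. We also add, for every $Z\subseteq P$, a block whose head $x_Z$ has the color \emph{cell}. For $i=1$, its content has the edge $uv$ exactly when $(0,\{u,v\})$ is the slot of a member of $Z$. For $i=2$, its content is the complete graph. These changes affect neither the bound on $\iota(G)$ nor the formulas in Lemma~\ref{lem:encode}.

We use variables $X_1,\dots,X_p$, which are vertex sets if $i=1$ and edge sets if $i=2$, and $\lceil\log(p+1)\rceil$ further vertex sets $\bar J$. Let $J(e)=h$ be the quantifier-free formula saying that the memberships of $e$ in $\bar J$ spell $h$ in binary. For a cell $x$ and $e\in P$, let $\beta(x,e)$ say that there are marked neighbors $y,z$ of $e$ such that $y'=y^x$ and $z'=z^x$ satisfy
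\begin{align*}
&\big(J(e)=0\land y'\sim z'\big)\lor\bigvee_{h\in[p]}\big(J(e)=h\land y'\in X_h\big) &&\text{if } i=1,\\
&y'\ne z'\land\exists f\Big(f\text{ is incident with }y'\text{ and }z'\land\bigvee_{h\in[p]}\big(J(e)=h\land f\in X_h\big)\Big) &&\text{if } i=2.
\end{align*}
This formula has $O(1)$ quantifiers. For any values of $\bar X$ and $\bar J$, call $\{e\in P:\beta(x,e)\}$ the \emph{name} of the cell $x$. Put
\[
\mathrm{name}(x,Z):=\mathrm{cell}(x)\land\forall e\,\big(P(e)\to(e\in Z\leftrightarrow\beta(x,e))\big),\qquad
\mathrm{onto}:=\forall Z\,\exists x\ \mathrm{name}(x,Z).
\]

The formula $\mathrm{onto}$ can be satisfied. Let $\bar J$ spell $h$ on each element with slot $(h,U)$. For $h\ge1$, put the vertex or edge in positions $U$ of the block of $x_Z$ into $X_h$ exactly when $(h,U)$ is the slot of a member of $Z$. Then the name of $x_Z$ is $Z$.

Translate $\psi$ as in Lemma~\ref{lem:encode}, additionally replacing each family variable $\T$ by a vertex set variable $T$, and each atom $\T(Z)$ by $\exists x\,(x\in T\land\mathrm{name}(x,Z))$. Call the result $\psi'$. Consider any values of $\bar X$ and $\bar J$ that satisfy $\mathrm{onto}$. As $T$ ranges over all vertex sets, the set of names of the cells in $T$ ranges over all families of subsets of $P$. So for all such values, $\psi'$ holds if and only if $\A\models\psi$. We let $\phi$ name the $w_j$ and then state $\exists\bar X\,\exists\bar J\,(\mathrm{onto}\land\psi')$.
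\end{proof}

We now turn to the lower bounds. In the next two theorems we assume $\eps<1$, and the constant $K$ may depend on $\eps$ and on the degree $a$.

\begin{thm}\label{thm:fo}
Assume BP-SETH. For every $\eps>0$ there is a $K$ such that, for strict FO instances, the bound $2^{(1-\eps)E_0}$ is unattainable on the set of all pairs with $q\ge K$.
\end{thm}

\begin{proof}
Let $\delta=\eps/4$, and let $b$ be given by BP-SETH for $\delta$. Write $M=\max\{\kappa,\log q\}$, so that $E_0=qM$. We claim that if $K$ is large and $q\ge K$, then a program with $N\le(1-\delta)E_0$ variables and size at most $N^b$ can be reduced to a strict $(k,q)$-instance in time $2^{O(bM)}$, with an absolute constant in the exponent.

This suffices. Given a program and an algorithm for some path, use \eqref{eq:path} with $x=N/(1-\delta)$ to choose $(k,q)$. If $K$ is large, the total time is
\[
2^{(1-\eps)E_0+O(abM)}\le2^{(1-3\delta)E_0}\le 2^{(1-2\delta+o(1))N},
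\]
which contradicts BP-SETH.

To prove the claim, let $p=\lceil(1-\delta/2)q\rceil$ and $d=\lceil(1-\delta/2)M\rceil$. Then $pd\ge N$, so we can index the variables by pairs $(j,h)\in[p]\times[d]$. We call $j$ the \emph{group} of the variable. Vertex variables $x_1,\dots,x_p$ will choose the assignments to the groups, which leaves at least $\delta q/2-1$ quantifiers for evaluating the program. Add a loop labeled $1$ at every node, and call a walk \emph{true} if all its labels are true.

\medskip\noindent\emph{Case 1: $q\le k^3$.}
Here $k$ is large, $M=\kappa$, and the program has at most $k^{5b}$ nodes. The elements of $\A$ are the groups, the \emph{candidates} $(j,\alpha)\in[p]\times\{0,1\}^d$, the ordered pairs of nodes, and the sequences $(u_0,\dots,u_k)$ of nodes. Unary relations identify the groups and the pair (source, sink). There are four binary relations:
\begin{itemize}
\item $I(x,y)$: the candidate $x$ belongs to the group $y$;
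\item $A(x,y)$: $y=(u,v)$, and some arc from $u$ to $v$ has the label $1$ or a literal made true by the candidate $x$;
\item $B(s,y)$: $s=(u_0,\dots,u_k)$ and $y=(u_0,u_k)$;
\item $D(s,y)$: $s=(u_0,\dots,u_k)$ and $y=(u_{j-1},u_j)$ for some $j$.
\end{itemize}
We have $\|\A\|\le2^{d+O(bk\log k)}\le2^\mu$. Define
\[
\rho_0(y):=\exists x\Big(\bigvee_jx=x_j\land A(x,y)\Big),\qquad
\rho_{h+1}(y):=\exists s\,\big(B(s,y)\land\forall y'(D(s,y')\to\rho_h(y'))\big).
\]
Let $\psi$ state that there are $x_1,\dots,x_p$ such that every group $y$ satisfies $\exists x\,(\bigvee_jx=x_j\land I(x,y))$, and the pair (source, sink) satisfies $\rho_{5b}$. The first condition forces the $x_j$ to be candidates, one from each group, so they define an assignment. By induction, $\rho_h((u,v))$ says that there is a true walk of $k^h$ arcs from $u$ to $v$. Thus $\A\models\psi$ if and only if the program is satisfiable. Lemma~\ref{lem:encode} gives an instance with $p+O(b)\le q$ quantifiers.

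\medskip\noindent\emph{Case 2: $q>k^3$.}
Here $M\le q$, so the nodes can be encoded by strings of $\ell=\lceil2b\log q\rceil$ bits. We write the program into the sentence. After existentially quantifying a variable $o$, we let any variable $y$ represent the bit ``$y=o$''. Nodes are then represented by $\ell$-tuples of variables. Let $\equiv$ denote the quantifier-free formula saying that two tuples represent the same string.

We also existentially quantify $x_1,\dots,x_p,z_1,\dots,z_d$. The variable $(j,h)$ of the program gets the value $\mathrm{bit}(x_j,z_h)$, for a formula $\mathrm{bit}$ specified below. Put
\begin{align*}
\rho_0(\bar u,\bar v)&:=\exists x\,\exists z\,\big(\lambda^1\lor(\lambda^+\land\mathrm{bit}(x,z))\lor(\lambda^-\land\neg\mathrm{bit}(x,z))\big),\\
\rho_{h+1}(\bar u,\bar v)&:=\exists\bar w\,\forall\bar u'\,\forall\bar v'\,\big((\bar u'\bar v'\equiv\bar u\bar w\lor\bar u'\bar v'\equiv\bar w\bar v)\to\rho_h(\bar u',\bar v')\big).
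\end{align*}
The formulas $\lambda$ are quantifier-free disjunctions over arcs. The formula $\lambda^1$ says that $\bar u,\bar v$ represent the ends of an arc labeled $1$. The formula $\lambda^+$ (respectively $\lambda^-$) says that they represent the ends of an arc labeled by a positive (respectively negative) literal of some variable $(j,h)$, and that $x=x_j$ and $z=z_h$. Then $\rho_h$ expresses the existence of a true walk of $2^h$ arcs. Our sentence asserts $\rho_\ell$ for tuples representing the source and the sink. It has $p+d+O(\ell^2)$ quantifiers and two occurrences of $\mathrm{bit}$. It is equivalent to satisfiability of the program, provided that there are at least two elements and every assignment arises from some choice of the outer variables.

If $\kappa\ge\log q$, then $k$ is large. Take the structure with universe $\{0,1\}^d\cup[d]$ in which $\mathrm{bit}(\alpha,h)$ holds if and only if $\alpha_h=1$. It has at most $(d+2)2^d\le2^\mu$ objects, so Lemma~\ref{lem:encode} applies. Since $d\le\kappa\le q^{2/3}$, the total number of quantifiers is at most $q$.

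If $\kappa<\log q$, then $2^d\le2q^{1-\delta/2}$. Take the edgeless graph on $2^d$ vertices, and existentially quantify $2^d$ further outer variables $y_\alpha$, for $\alpha\in\{0,1\}^d$. Let $\mathrm{bit}(x,z)$ be the disjunction of $x=y_\alpha\land z=z_h$ over all $\alpha$ and $h$ with $\alpha_h=1$. Choosing the $y_\alpha$ distinct and the $z_h$ distinct, we can obtain every assignment. Again there are at most $q$ quantifiers.
\end{proof}

\begin{thm}\label{thm:mso}
For every $\eps>0$ there is a $K$ such that, for MSO$_i$, the bound $2^{2^{(1-\eps)E_i}}$ is unattainable on the following sets of pairs, under the stated hypotheses.
\begin{center}
\begin{tabular}{l|ccc}
 & SH, all instances & SH, strict instances & Succinct SH, strict instances\\ \hline
$i=1$ & $q\ge K$ & $K\le q\le k/K$ or $q\ge Kk$ & $q\ge K$\\
$i=2$ & $q\ge K\log^*k$ & $q\ge Kk^2$ & $q\ge K$
\end{tabular}
\end{center}
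\end{thm}

\begin{proof}
Let $\delta=\eps/2$, $d=\lfloor(1-\delta)E_i\rfloor$ and $p=\lceil(1-\delta/2)q\rceil$. For each pair $(k,q)$ in question, we reduce to a $(k,q)$-instance, in time $2^{O(E_i)}$, either any 3-CNF formula $F$ of size $N\le2^d$, or any succinct formula of dimension $d'\le d$. In the second case we allow $d^b$ gates, where $b$ is given by Succinct SH for $\eps/3$.

This suffices. By \eqref{eq:path}, we can choose a point of the path with $d=(1+o(1))\log N$, respectively $d=(1+o(1))d'$. Since $(1-\eps)/(1-\delta)\le1-\eps/2$, the supposed algorithm would decide satisfiability in time $O(2^{N^{1-\eps/3}})$, respectively $O(2^{2^{(1-\eps/3)d'}})$.

We give four reductions, each valid for a sufficiently large constant $K_0$. Note that if $K_0\le q\le k^3$, then $k$ is large. In that case $c\ge(1-\delta/2)k$ and $\mu\ge(1-\delta/2)\kappa$, and therefore
\begin{equation}\label{eq:room}
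d\le k^5,\qquad d\le\mu+cp\ \text{ if }i=1,\qquad d\le\mu p\ \text{ if }i=2 .
\end{equation}

\medskip\noindent\emph{(A) Strict instances with $i=1$ and $K_0\le q\le k/K_0$.}
Let $\A$ have the variables and clauses of $F$ as elements, with binary relations for positive and negative occurrences. Satisfiability is expressed by a fixed MSO sentence over $\A$. Here $E_1\le(1+\delta/2)\kappa$ and $k$ is large, so $\|\A\|\le4N\le2^{d+2}\le2^\mu$. Apply Lemma~\ref{lem:encode}.

\medskip\noindent\emph{(B) Strict instances with $q\ge K_0k$ if $i=1$, and $q\ge K_0k^2$ if $i=2$.}
Number the variables of $F$ as $1,\dots,N'$, and let $G$ consist of $N'$ disjoint copies of the complete graph on $k$ vertices. Then $\iota(G)\le k$. We use a vertex set $T$, a further $\lceil\log k\rceil$ vertex sets $\bar L$, and sets $X_1,\dots,X_p$ of vertices if $i=1$ and of edges if $i=2$.

A \emph{frame} $\bar y$ consists of vertex variables $y_1,\dots,y_k$ and, if $i=2$, edge variables $f_{uv}$ for $1\le u<v\le k$. Its \emph{code} is the string of memberships in $X_1,\dots,X_p$ of the $y_u$ if $i=1$, and of the $f_{uv}$ if $i=2$. Codes have $kp$ or $\kappa p$ bits, which is at least $d$ in the present range. So we can assign distinct codes to the variables of $F$. Let $\eta_j(\bar y)$ be the quantifier-free formula saying that
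\begin{itemize}
\item the $y_u$ are pairwise adjacent, and $\bar L$ spells $u-1$ on $y_u$;
\item if $i=2$, each $f_{uv}$ is incident with $y_u$ and $y_v$;
\item the code of $\bar y$ is the one assigned to the variable $j$.
\end{itemize}
Our sentence states that there are $T,\bar L,\bar X$ such that
\begin{align*}
&\exists\bar y\ \eta_1(\bar y)\ \land\ \forall\bar y\,\exists\bar z\bigwedge_{j<N'}\big(\eta_j(\bar y)\to\eta_{j+1}(\bar z)\big)\\
&\land\ \forall\bar y^1\,\forall\bar y^2\,\forall\bar y^3\bigwedge_{\text{clauses}}\Big(\bigwedge_{h=1}^3\eta_{j_h}(\bar y^h)\to\bigvee_{h=1}^3\pm_h\,(y^h_1\in T)\Big).
\end{align*}
Here $j_h$ and $\pm_h$ are the variable and sign of the $h$-th literal of the clause; we repeat literals in shorter clauses.

Suppose the sentence holds. By the first line, for each $j$ we can choose a frame satisfying $\eta_j$. Make the variable $j$ true when the first vertex of that frame is in $T$. By the second line, this satisfies $F$. Conversely, suppose $F$ has a satisfying assignment. Use $\bar L$ to number the vertices of each clique, use $\bar X$ to write the code of $j$ on the $j$-th clique, and put that clique in $T$ when $j$ is true. Then each $\eta_j$ is satisfied by exactly one frame, which lies in the $j$-th clique, and the sentence holds. The number of quantifiers is $p+O(k)$ if $i=1$ and $p+O(k^2)$ if $i=2$, hence at most $q$.

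\medskip\noindent\emph{(C) All instances with $K_0\log^*k\le q\le k^3$.}
Let $\A$ have universe $P=\{0,\dots,d-1\}$ and the relation $h\prec j$, meaning that $2^h$ occurs in the binary expansion of $j$. By \eqref{eq:room}, $\|\A\|\le2^\mu$. Define recursively
\[
\nu_j(x):=\forall y\,\Big(y\prec x\leftrightarrow\bigvee_{h\prec j}\nu_h(y)\Big).
\]
A number is determined by its binary expansion, so by induction $\nu_j(x)$ holds if and only if $x=j$. Since $h\prec j$ implies $h\le\log j$, the formula $\nu_j$ has rank at most $\log^*d+O(1)$ and length $d^{O(1)}$.

Assign distinct sets $Z_v\subseteq P$ to the variables $v$ of $F$, and put
\[
\tau_v:=\exists Z\,\Big(\T(Z)\land\forall y\,\Big(y\in Z\leftrightarrow\bigvee_{j\in Z_v}\nu_j(y)\Big)\Big).
\]
This says that $Z_v\in\T$. Let $F'$ be obtained from $F$ by replacing every variable $v$ by $\tau_v$. Then $\A\models\exists\T\,F'$ if and only if $F$ is satisfiable. By \eqref{eq:room}, Lemma~\ref{lem:family} applies. It gives a sentence of rank at most $p+\log p+\log^*k+O(1)\le q$.

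\medskip\noindent\emph{(D) Strict instances with $K_0\le q\le k^3$, from succinct formulas.}
Let the elements of $\A$ be the gates of the circuit, including its inputs, and the members of $P=[d']$. One binary relation lists the wires. For $h\in[3]$, the relation $O_h(e,g)$ says that the gate $g$ outputs the $e$-th bit of the index of the $h$-th variable. Unary relations identify the NAND gates and the three sign outputs. Then $\|\A\|\le k^{O(b)}\le2^\mu$.

Call a set $W$ \emph{consistent} if each NAND gate belongs to $W$ exactly when one of its predecessors does not. On the gates, the consistent sets are exactly the evaluations of the circuit on its inputs. Let $\psi$ be the following fixed family sentence: there is a $\T$ such that for every consistent $W$ there is an $h\in[3]$ for which the set
\[
\{e\in P:\exists g\,(g\in W\land O_h(e,g))\}
\]
belongs to $\T$ if and only if the $h$-th sign output belongs to $W$. Reading $\T$ as the set of true variables and the sign $1$ as positive, we see that $\psi$ expresses satisfiability. Lemma~\ref{lem:family} gives a sentence with $p+\log p+O(1)\le q$ quantifiers.

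\medskip
It remains to cover the table. Choose $K$ large compared with $K_0$, so that $q\ge K$ and $q>k^3$ imply $q\ge K_0k^2$. The middle column follows from (A) and (B). For the first column, use (B) if $q>k^3$ and otherwise (C). The only exception is $i=1$ with $q<K_0\log^*k$. In that case $q\ge K$ makes $k$ so large that $q\le k/K_0$, and (A) applies. For the last column, use (D) if $q\le k^3$. Otherwise, write out the succinct formula and use (B), which only requires the formula to have at most $2^d$ variables and size $2^{O(d)}$.
\end{proof}

\begin{rem}
For a fixed MSO$_1$ sentence, the top exponent in Theorem~\ref{thm:alg} is $\kappa-k\log k+O(k)$, and reduction (A) matches the second term as well. Apply it with the least $k$ such that $2^\mu\ge4N$. Then $\log N\ge\kappa-k\log k-O(k)$ and $k\ge\sqrt{\log N}$. So there is a constant $K$ such that checking the sentence of (A) in time $2^{2^{\kappa-k\log k-Kk}}n^{O(1)}$ would solve 3-SAT in time $O(2^{N/2^{\sqrt{\log N}}})$.
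\end{rem}

For fixed sentences we can dispense with hypotheses altogether. In the next theorem, the left-hand sides refer to graphs with $\iota(G)\le k$, and $m$ is the number of vertices plus edges of an arbitrary graph. The algorithms, and the constants hidden in $O(\cdot)$ and $o(\cdot)$, may depend on the sentence or language.

\begin{thm}\label{thm:equiv}
For every real $\gamma>0$ the following hold.
\begin{enumerate}
\item There is a $K$ such that, for all $q$, every FO sentence of rank $q$ can be checked in time $O(2^{(\gamma q+K)\kappa}n^K)$, if and only if there is a $K$ such that, for all $q$, every such sentence can be checked on arbitrary graphs in time $O(m^{\gamma q+K})$.
\item Every MSO$_1$ sentence can be checked in time $2^{2^{(\gamma+o(1))\kappa}}n^{O(1)}$ if and only if every MSO$_1$ sentence can be checked on arbitrary graphs in time $2^{m^{\gamma+o(1)}}$.
\item Every MSO$_2$ sentence can be checked in time $2^{2^{(\gamma+o(1))\kappa}}n^{O(1)}$ if and only if every language in the polynomial hierarchy can be decided on inputs of length $N$ in time $2^{N^{\gamma+o(1)}}$.
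\end{enumerate}
\end{thm}

\begin{proof}
For a fixed FO or MSO$_1$ sentence, the kernel of Lemma~\ref{lem:kernel} has $2^{\kappa-k\log k+O(k)}=O(2^\kappa)$ vertices and edges. This proves the ``if'' directions of (1) and (2). For the converses, view an arbitrary graph as a structure $\A$ with $\|\A\|\le2m$, and apply Lemma~\ref{lem:encode} with the least possible $k$. Then $\kappa\le(1+o(1))\log m$, the new graph has size $m^{O(1)}$, and the rank increases by $O(1)$, where these two constants are absolute.

For the ``if'' direction of (3), fix a sentence $\phi$ of rank $q$. Define the \emph{summary} of the kernel to consist of $k$, the graph $G[S]$, and, for each of the at most $2^{\kappa+1}$ descriptions of a numbered component, the number of components of the kernel that have this canonical description. These numbers are at most $2^{\kappa q}$ and are written in binary. After padding, the summary has length $N$ with $2^\kappa\le N\le O(2^\kappa\kappa q)$. The kernel can be rebuilt from it in time $2^{O(\kappa q)}=N^{O(q)}$, and checking a fixed MSO$_2$ sentence is in the polynomial hierarchy. Hence so is the language of summaries whose graph satisfies $\phi$. By assumption it can be decided in time $2^{N^{\gamma+o(1)}}=2^{2^{(\gamma+o(1))\kappa}}$.

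For the converse, let $L$ be in the polynomial hierarchy. Represent a binary word by the positions $0,\dots,N-1$, with the successor relation and a unary relation for the letter $1$. By the theorem of Fagin and Stockmeyer \cite{Sto76}, $L$ is defined by a second-order sentence over these structures. We may assume that all its relation variables have the same arity $p$.

Extend the structure by new elements $P=[p]\times[\lceil\log N\rceil]$. For $h\in[p]$, let the relation $B_h(x,e)$ say that $e=(h,j)$ and the $j$-th bit of the position $x$ is $1$. The resulting structure $\A$ has $O(N\log N)$ objects. The map
\[
(x_1,\dots,x_p)\mapsto\Big\{e\in P:\bigvee_hB_h(x_h,e)\Big\}
\]
is definable and injective on tuples of positions. So we can restrict the individual quantifiers to positions, replace each relation variable by a family variable $\T$, and replace each of its atoms by the statement that the image of the tuple belongs to $\T$. This gives a fixed family sentence defining $L$.

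Take the least $k$ with $2^\mu\ge\|\A\|$. Then $|P|\le\mu p$ and $\kappa=(1+o(1))\log N$. Lemma~\ref{lem:family} gives a graph of size $N^{O(1)}$ and an MSO$_2$ sentence that depends only on $L$. The assumed algorithm then decides $L$ in time $2^{N^{\gamma+o(1)}}$.
\end{proof}

Finally, we explain why the thresholds $\log^*k$ and $k^2$ appear in Theorem~\ref{thm:mso}. Below them, an instance contains too little information to encode an arbitrary formula of the required size.

\begin{prop}\label{prop:barrier}
With advice of length at most $A$ that depends only on $k$ and $q$, MSO$_2$ instances can be decided in time $A\cdot(n+|\phi|)^{O(1)}$, where
\begin{enumerate}
\item $A=2^{2^{O(k^2+q^2)}}$ for strict instances;
\item $A=2^{2^{O(k^2)}}$ for all instances with $q\le(\log^*k)/K$, for some absolute constant $K$.
\end{enumerate}
\end{prop}

\begin{proof}
The advice is a table of answers, indexed by the summary of the kernel and a normal form of the sentence. The summary has $O(2^\kappa\kappa q)$ bits.

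For (1), put the sentence in prenex form, after first replacing its subformulas $\exists f\,\psi$ over edges by ``false'' if $G$ is edgeless. It is then determined by its prefix and by the truth table of its quantifier-free part over the $O(q^2)$ possible atoms. This normal form has $2^{O(q^2)}$ bits.

For (2), name each variable after its nesting depth and proceed bottom-up. A subformula at depth $j$ is a Boolean function of the $O(q^2)$ atoms and of the formulas obtained by quantifying a normal form of depth $j+1$. Its normal form is the truth table of this function. The number and the lengths of all normal forms are bounded by a tower of height $O(q)$, which is at most $k$ if $K$ is large. They can be computed in time polynomial in $k$ and $|\phi|$.
\end{proof}

Let $K$ be large. For strict instances with $K\le q\le k^2/K$, and for all instances with $K\le q\le(\log^*k)/K$, the proposition gives $\log\log A=O(E_2/K)$. A reduction like those in Theorem~\ref{thm:mso}, from 3-CNF formulas of size $N=2^{(1-\delta)E_2}$ along a path in either range, would therefore give circuits of size $2^{N^{O(1/K)}}$ for 3-SAT.

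Moreover, for fixed $q$ there are finitely many normal forms. So by Theorem~\ref{thm:equiv}(3), the MSO$_2$ lower bound in the last column of Theorem~\ref{thm:mso} implies that there is no $\gamma$ for which the polynomial hierarchy lies in time $2^{N^\gamma}$. Any hypothesis that yields this lower bound must imply such a separation, and we do not know whether SH does.

\section{Conclusions}

We have determined the exponents of FO, MSO$_1$ and MSO$_2$ model checking parameterized by vertex integrity up to a factor $1+o(1)$, for every relation between the two parameters. In particular, edge-set quantifiers raise the top exponent from $\binom k2+kq$ to $\binom k2q$. The lower bounds are conditional, while the equivalences for fixed sentences are not.

Some questions remain. For strict MSO$_1$ instances with $q=\Theta(k)$, we obtain the leading constant only under Succinct SH; under SH alone, reduction (A) gives the exponent up to a constant factor. Our FO bounds do not identify the optimal exponent for a specific small value of $q$. It would also be interesting to determine the top exponents with the same precision for tree-depth, and for the parameters obtained by iterating the definition of vertex integrity.

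\end{document}
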